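# The exact radius of the multipartite separable ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the largest Hilbert–Schmidt ball of fully separable operators around the identity of $m$ qubits has radius
$$\sqrt{\frac{2^m}{1+\lceil 3^m/4\rceil}}.$$
The same formula holds for arbitrary local dimensions when $m\ge 9$, and for every $m$ when two of the parties form a $2\times2$ or $2\times3$ system. This closes the constant-factor gap left by Hildebrand for qubits, and the exponential gap left by Gurvits–Barnum and Aubrun–Szarek for qudits. The result is a sharp Hilbert–Schmidt form of the multilinear Russo–Dye theorem of Bhatia, Grover and Jain, for scalar-valued maps.

## 1. Introduction

Let $\mathbf d=(d_1,\dots,d_m)$ with all $d_j\ge2$, and let $D=d_1\cdots d_m$. An operator on $\mathbb C^{d_1}\otimes\cdots\otimes\mathbb C^{d_m}$ is *separable* if it is a sum of products $X_1\otimes\cdots\otimes X_m$ with all $X_j\succeq0$. Let $r(\mathbf d)$ be the largest $r$ such that $I+X$ is separable for every Hermitian $X$ with Hilbert–Schmidt norm $\|X\|_2\le r$. This radius determines how mixed a quantum state must be before entanglement becomes impossible.

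### Previous results

The positivity of $r$ goes back to Życzkowski, Horodecki, Sanpera and Lewenstein [1]. Gurvits and Barnum proved that $r=1$ for two parties [2], and that $r\ge2^{1-m/2}$ in general [3].

For $m\ge3$ qubits the best bounds are Hildebrand's [6, 7]:
$$\frac{2^m}{1+\frac{17}{2}\,3^{m-3}}\ \le\ r^2\ \le\ \frac{2^m}{1+\lceil3^m/4\rceil}.\tag{1}$$
For three qubits they give $\sqrt{16/19}\le r\le1$.

For $m$ parties of dimension $d\ge3$ the best lower bound is that of Gurvits and Barnum [4]:
$$r^2\ \ge\ \frac{d^m}{(2d-1)^{m-2}(d^2-1)+1}.\tag{2}$$
The upper bound in (1) still applies, and differs from (2) by a factor exponential in $m$. This exponential gap is pointed out in [4] and by Aubrun and Szarek [5]. Recent papers [8, 9] record the multipartite radius as unknown.

### New results

Put
$$c_m=\lceil3^m/4\rceil,\qquad k_m=\frac{1+c_m}{2^m}.$$
Thus $c_1,c_2,\ldots=1,3,7,21,61,\dots$. For odd $m$ we have $c_{m+1}=3c_m$ and $c_{m+2}=9c_m-2$.

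**Theorem 1.** *Let $m\ge2$ and $2\le d_1\le\dots\le d_m$. Then*
$$r(\mathbf d)=k_m^{-1/2}$$
*in each of the following cases:*

*(a) $d_1d_2\le6$, and in particular for any number of qubits;*

*(b) $m\ge9$, with arbitrary local dimensions.*

*In all cases, $k_m\le r(\mathbf d)^{-2}\le\max\{k_m,(11/8)^{m-2}\}$.*

Hence $r(\mathbf d)\sim2\,(2/3)^{m/2}$ as $m\to\infty$, whatever the local dimensions. We do not determine the exact value when $3\le m\le8$ and $d_1d_2>6$. In that range the last assertion still improves (2).

In cases (a) and (b), the largest ball of separable *states* around $I/D$ has radius $(D(Dk_m-1))^{-1/2}$; see Section 2. For example, every three-qubit state with $\operatorname{tr}\rho^2\le1/7$ is fully separable.

We also obtain the best rank-one approximation ratio (see [10]) of real $3\times\dots\times3$ tensors of every order. Orders three and four were settled in [6, 7].

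**Corollary 2.** *Let $F$ be a real $m$-linear form on $\mathbb R^3$ with $|F|\le1$ on unit vectors. Then the sum of the squares of its coefficients is at most $\lceil3^m/4\rceil$, and this bound is attained.*

### Method and tools

Bhatia, Grover and Jain [11] proved that a positive multilinear map on matrix algebras attains its norm at $(I,\dots,I)$. They resolve each argument into spectral projections and use positivity to dominate the resulting signed sum by the unsigned sum.

We use the same domination, with an optimized resolution, to bound a whole sum of squares by the value at $(I,\dots,I)$. This gives a factor $3$ per qubit. The exact recursion $c_{m+2}=9c_m-2$ needs two further units of saving for every two qubits, and a Borsuk–Ulam type argument supplies them. This extends ideas of Hildebrand [6], who used Lorentz transformations and a zero of the determinant for $3\times3\times3$ tensors. A variational argument then reduces higher dimensions to qubits.

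Besides [11], the two-party result of [2] and standard algebraic topology, we use the Størmer–Woronowicz theorem, stated in Section 3.

## 2. Duality and the extremal example

A Hermitian operator $W$ is *block-positive* if the multilinear form
$$(X_1,\dots,X_m)\mapsto\operatorname{tr}W(X_1\otimes\cdots\otimes X_m)$$
is nonnegative on positive semidefinite arguments. By [11], every matrix entry of such a $W$ has modulus at most $\operatorname{tr}W$. So the block-positive operators of trace one form a compact set, and we may define
$$\kappa(\mathbf d)=\max\{\|W\|_2^2:\ W\text{ block-positive},\ \operatorname{tr}W=1\}.$$

The separable cone is closed and dual to the block-positive cone. Therefore the ball of radius $r$ around $I$ is separable exactly when $\operatorname{tr}W\ge r\|W\|_2$ for all block-positive $W$. This gives
$$r(\mathbf d)^{-2}=\kappa(\mathbf d).$$
For traceless perturbations of $I/D$, the same argument and the identity $\|W-I/D\|_2^2=\|W\|_2^2-1/D$ give the radius $(D(D\kappa-1))^{-1/2}$.

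The function $\kappa$ is symmetric in the $d_j$. It is nondecreasing in each $d_j$, because padding with zeros preserves block-positivity.

### Qubit coordinates

Write $\mathbb R^4=\mathbb Ro\oplus\mathbb R^3$ with $o=(1,0,0,0)$, and $x=x_0o+\vec x$. Let $L=\{x:x_0\ge|\vec x|\}$. Let $V_m$ be the space of real $m$-linear forms on $\mathbb R^4$, and let $C_m$ be the cone of forms that are nonnegative on $L^m$.

For $f\in V_m$ with coefficients $f_\nu$, $\nu\in\{0,1,2,3\}^m$, put
$$\tau(f)=f(o,\dots,o),\qquad N(f)=\sum_{\nu\ne(0,\dots,0)}f_\nu^2 .$$

Let $\sigma_0=I$ and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. The formula $f_\nu=\operatorname{tr}W(\sigma_{\nu_1}\otimes\cdots\otimes\sigma_{\nu_m})$ identifies the block-positive operators on $m$ qubits with $C_m$. Under this identification,
$$\operatorname{tr}W=\tau(f),\qquad 2^m\|W\|_2^2=\tau(f)^2+N(f).$$
So the inequality $\kappa(2,\dots,2)\le k_m$ is equivalent to
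$$N(f)\le c_m\,\tau(f)^2\quad\text{for all }f\in C_m.\tag{$A_m$}$$

If $F$ is as in Corollary 2, then
$$f(x^1,\dots,x^m)=x_0^1\cdots x_0^m+F(\vec x^{\,1},\dots,\vec x^{\,m})\tag{3}$$
belongs to $C_m$. Hence $(A_m)$ implies the bound in Corollary 2.

### Hildebrand's example [7]

Identify $\mathbb R^3$ with the imaginary quaternions. Each of the $3^m$ words of length $m$ in $i,j,k$ equals one of $\pm1,\pm i,\pm j,\pm k$. So for some $u\in\{1,i,j,k\}$, at least $c_m$ words equal $\pm u$.

The form $F=\langle u,\vec x^{\,1}\cdots\vec x^{\,m}\rangle$ is bounded by $1$ on unit vectors, and at least $c_m$ of its coefficients are $\pm1$. By (3) and monotonicity,
$$\kappa(\mathbf d)\ge k_m\quad\text{for all }\mathbf d.\tag{4}$$
The rest of the paper proves upper bounds on $\kappa$.

## 3. Three parties

Let $H=\mathbb C^2\otimes\mathbb C^n$ with $n\in\{2,3\}$. The Størmer–Woronowicz theorem [12, 13] says that every block-positive operator on $H$ has the form $B+C^\Gamma$ with $B,C\succeq0$, where $\Gamma$ is the partial transpose.

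For a Hermitian $Y$ on $H$, with positive and negative parts $Y_\pm$, put
$$\delta(Y)=\|Y_+\|_2^2-\|(Y^\Gamma)_+\|_2^2 .$$
This function is continuous. It is odd because $\|Y^\Gamma\|_2=\|Y\|_2$.

**Lemma 3.** *Let $Y=W'-W''$ with $W',W''$ block-positive on $H$. If $\delta(Y)=0$, then $\|Y\|_2^2\le(\operatorname{tr}W')^2+(\operatorname{tr}W'')^2$.*

*Proof.* Write $W'=B+C^\Gamma$. Since $\delta(Y)=0$,
$$\operatorname{tr}YW'=\operatorname{tr}YB+\operatorname{tr}Y^\Gamma C\le\|Y_+\|_2\operatorname{tr}W'.$$
Since $\delta(-Y)=0$, likewise $-\operatorname{tr}YW''\le\|Y_-\|_2\operatorname{tr}W''$. The left sides add up to $\|Y\|_2^2$. Now apply the Cauchy–Schwarz inequality. ∎

**Proposition 4.** *For $n\in\{2,3\}$ and every $d\ge2$, we have $\kappa(2,n,d)=1$. In particular $(A_3)$ holds.*

*Proof.* Let $W$ be block-positive on $H\otimes\mathbb C^d$. By (4) it suffices to show that $\|W\|_2\le\operatorname{tr}W$. By adding $\varepsilon I$ and letting $\varepsilon\to0$, we may assume that $A=\operatorname{tr}_HW$ is positive definite.

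For Hermitian $X$ on $\mathbb C^d$ put
$$\Phi(X)=\operatorname{tr}_{\mathbb C^d}[W(I\otimes X)],\qquad q(X)=\|\Phi(X)\|_2^2-\operatorname{tr}(AXAX).$$
Summing $q$ over any orthonormal basis of the Hermitian matrices gives $\|W\|_2^2-(\operatorname{tr}W)^2$. We shall find such a basis on which $q\le0$.

If $X\succeq0$, then $\Phi(X)$ is block-positive with trace $\operatorname{tr}AX$. This has two consequences.

(i) If $X$ is a rank-one projection, then $q(X)\le0$. Indeed $\operatorname{tr}(AXAX)=(\operatorname{tr}AX)^2$, and $\kappa(2,n)=1$ by [2].

(ii) If $X$ is indefinite of rank two and $\delta(\Phi(X))=0$, then $q(X)\le0$. To see this, put $M=A^{1/2}XA^{1/2}$. Its parts $M_\pm$ have rank one. Lemma 3, applied to the two operators $\Phi(A^{-1/2}M_\pm A^{-1/2})$, gives
$$\|\Phi(X)\|_2^2\le(\operatorname{tr}M_+)^2+(\operatorname{tr}M_-)^2=\operatorname{tr}M^2=\operatorname{tr}(AXAX).$$

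Choose an orthonormal basis $(\psi_i)$ of $\mathbb C^d$ that maximizes $\sum_iq(P_i)$, where $P_i=\psi_i\psi_i^*$. Fix $i<j$. Let $E$ be the three-dimensional space of traceless Hermitian operators supported on $\operatorname{span}(\psi_i,\psi_j)$.

The odd function $\delta\circ\Phi$ has a zero on every great circle of $E$. By (ii), $q$ is not positive definite on any plane in $E$. So $q|_E$ has at most one positive eigenvalue.

We have $2q(P_i)+2q(P_j)=q(P_i+P_j)+q(P_i-P_j)$. As the pair $\psi_i,\psi_j$ varies within its span, $P_i+P_j$ is fixed and $P_i-P_j$ runs over a whole sphere in $E$. By maximality, $P_i-P_j$ is an eigenvector for the largest eigenvalue of $q|_E$. Hence $q\le0$ on its orthogonal complement in $E$, which is the plane of Hermitian matrices supported in positions $(i,j)$ and $(j,i)$.

The $P_i$, together with orthonormal bases of these planes, form the required basis. ∎

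## 4. Domination and slicing

Say that $h\in V_m$ *dominates* $g\in V_m$ if $h\pm g\in C_m$. Define
$$\|g\|=\min\{\tau(h):h\text{ dominates }g\}.$$
The cone $C_m$ has nonempty interior and the compact base $\{\tau=1\}$. So the minimum exists and defines a norm. Writing $g=\frac12(h+g)-\frac12(h-g)$ and using the triangle inequality for $\sqrt N$, we see that $(A_m)$ implies
$$N(g)\le c_m\|g\|^2\quad\text{for all }g\in V_m.\tag{5}$$

For $g\in V_{m+1}$, let $g(x)\in V_m$ be obtained by setting the last argument equal to $x$. For $\beta\in\mathbb R^3$ and a unit vector $e\in\mathbb R^3$, let $\beta_{\perp e}$ be the component of $\beta$ orthogonal to $e$.

**Lemma 5.** *Let $h$ dominate $g$ in $V_{m+1}$, and write $\tau(h(x))=tx_0+\beta\cdot\vec x$. Let $e\in\mathbb R^3$ be a unit vector. Then $h(o\pm e)$ dominates $g(o\pm e)$, and $h(o)$ dominates $g(e)$. Moreover,*
$$\|g(e)\|^2\le t^2-|\beta_{\perp e}|^2.\tag{6}$$

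*Proof.* The first assertion holds because $o\pm e\in L$. Since $h\in C_{m+1}$, we also have $|\beta|\le t$.

For $v\in\mathbb R^3$ orthogonal to $e$, put $z=\sqrt{1+|v|^2}\,o+v$. Then $z\pm e\in L$, so
$$2\big(h(z)\pm g(e)\big)=(h\pm g)(z+e)+(h\mp g)(z-e)\in C_m .$$
Thus $h(z)$ dominates $g(e)$. Taking $v=0$ gives the second assertion. The infimum over $v$ of $\tau(h(z))=t\sqrt{1+|v|^2}+\beta\cdot v$ is $(t^2-|\beta_{\perp e}|^2)^{1/2}$, which gives (6). ∎

The case $v=0$ is the argument of [11]: the vectors $(o\pm e)/2$ represent the spectral projections of the unitary represented by $e$. The lemma applies equally to any other argument of $g$.

For the rest of this section, $Q$ is a positive semidefinite quadratic form on $V_m$ with $Q\le c\|\cdot\|^2$, and $e_1,e_2,e_3$ is any orthonormal basis of $\mathbb R^3$.

In the setting of Lemma 5, write $Q_x=Q(g(x))$. The parallelogram law gives $Q_o+Q_e=\frac12(Q_{o+e}+Q_{o-e})$. Hence
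$$Q_o+Q_e\le c\big(t^2+(\beta\cdot e)^2\big),\qquad Q_e\le c\big(t^2-|\beta_{\perp e}|^2\big).$$
Use the first bound for $e_1$ in (7) and (9), and for $e_1,e_2$ in (8). Use the second bound for the remaining vectors. This gives
$$Q_o+Q_{e_1}+Q_{e_2}\le2ct^2,\tag{7}$$
$$2Q_o+Q_{e_1}+Q_{e_2}+Q_{e_3}\le3ct^2,\tag{8}$$
$$Q_o+Q_{e_1}+Q_{e_2}+Q_{e_3}\le c(3t^2-|\beta|^2).\tag{9}$$

We next fix two arguments. For $g\in V_{m+2}$, let $g(x,w)\in V_m$ be obtained by setting the last two arguments equal to $x,w$. Write $Q_{x,w}=Q(g(x,w))$.

**Lemma 6.** *Let $h$ dominate $g$ in $V_{m+2}$, with $\tau(h)=1$. Define $a,b\in\mathbb R^3$ by $a\cdot x=\tau(h(x,o))$ and $b\cdot w=\tau(h(o,w))$ for $x,w\in\mathbb R^3$. Then for unit vectors $x,w\in\mathbb R^3$,*
$$\|g(x,w)\|^2\le1-|b_{\perp w}|^2,\tag{10}$$
$$Q_{x,o}+Q_{x,w}\le c\big(1+(b\cdot w)^2-|a_{\perp x}|^2\big),\tag{11}$$
$$Q_{o,w}+Q_{x,w}\le c\big(1+(a\cdot x)^2-|b_{\perp w}|^2\big),\tag{12}$$
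$$\sum_{y\in\{o,x\}}\big(Q_{y,o}+Q_{y,e_1}+Q_{y,e_2}\big)\le2c\big(1+(a\cdot x)^2\big),\tag{13}$$
$$\sum_{y\in\{o,x\}}\big(2Q_{y,o}+Q_{y,e_1}+Q_{y,e_2}+Q_{y,e_3}\big)\le3c\big(1+(a\cdot x)^2\big).\tag{14}$$

*Proof.* The form $h(o,\cdot)$ dominates $g(x,\cdot)$, with $t=1$ and $\beta=b$. So (6) gives (10).

The form $h(\cdot,o\pm w)$ dominates $g(\cdot,o\pm w)$, with $t=1\pm b\cdot w$ and $\beta=a\pm a'$ for some vector $a'$. By (6),
$$Q_{x,\,o\pm w}\le c\big((1\pm b\cdot w)^2-|(a\pm a')_{\perp x}|^2\big).$$
Averaging over the sign and dropping the term $-c|a'_{\perp x}|^2$ gives (11). Inequality (12) is symmetric to it.

Finally, $h(o\pm x,\cdot)$ dominates $g(o\pm x,\cdot)$, with $t=1\pm a\cdot x$. Apply (7) and (8) and average over the sign to get (13) and (14). ∎

## 5. Any number of qubits

For $g\in V_m$ put
$$P(g)=\sum_{\nu:\ \nu_1\ne0}g_\nu^2\ \le\ N(g).$$
For $g\in V_{m+2}$, Parseval's identity gives $P(g)=\sum P(g(x,w))$, where $x\otimes w$ runs over any orthonormal basis of $\mathbb R^4\otimes\mathbb R^4$ made of product vectors.

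For odd $m$, call $g\in V_m$ *deficient* if
$$P(g)\le(c_m-1)\|g\|^2 .$$
The lines $[g]$ spanned by non-deficient forms make up an open subset $U_m$ of the real projective space of $V_m$.

All cohomology has coefficients in $\mathbb F_2$. Let $\xi_m\in H^1(U_m)$ be the first Stiefel–Whitney class of the tautological line bundle. Our second induction hypothesis is
$$\xi_m^3=0\quad\text{in }H^3(U_m).\tag{$B_m$}$$

We use the Künneth formula, the ring $H^*(\mathbb{RP}^n)=\mathbb F_2[\alpha]/(\alpha^{n+1})$, and two standard facts [14, 15].

* The first Stiefel–Whitney class is natural, is additive under tensor products of line bundles, and vanishes for trivial bundles.
* If finitely many open sets $O_j$ cover a space and the class $u_j$ restricts to zero on $O_j$, then $\prod_ju_j=0$. This is the Lusternik–Schnirelmann argument: lift each $u_j$ to a class relative to $O_j$, and multiply.

**Proposition 7.** *For odd $m\ge1$, $(A_m)$ and $(B_m)$ imply $(B_{m+2})$.*

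*Proof.* Put $c=c_m$. Fix a unit vector $n\in\mathbb R^3$ and let $\Pi\subset\mathbb R^3$ be the plane orthogonal to it.

**Step 1.** *Let $g\in V_{m+2}$. Suppose there are unit vectors $x_1,x_2,y_1\in\mathbb R^3$ with $x_1\perp x_2$, and unit vectors $w_1,w_2\in\Pi$, such that*
$$g(x_1,w_1),\qquad g(x_2,w_2),\qquad g(y_1,n)$$
*are all deficient. Then $g$ is deficient.*

We may assume $\|g\|=1$. Choose $h$ dominating $g$ with $\tau(h)=1$. By (5), Lemma 6 applies with $Q=P$.

Complete $x_1,x_2$ to an orthonormal basis $x_1,x_2,x_3$ of $\mathbb R^3$. Complete $y_1$ to an orthonormal basis $y_1,y_2,y_3$ with $y_3\perp a$. For $j=1,2$, let $w_j'\in\Pi$ be a unit vector orthogonal to $w_j$. Put
$$s=(a\cdot x_3)^2,\qquad\gamma=|b_{\perp n}|^2.$$
Then $|a_{\perp x_j}|^2\ge s$ and $(b\cdot w_j')^2\le\gamma$ for $j=1,2$.

The sixteen pairs in the table give an orthonormal basis of $\mathbb R^4\otimes\mathbb R^4$.

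| Pairs $(x,w)$ | Bound on the sum of $P_{x,w}$ | Reason |
|---|---|---|
| $(x_1,w_1),\ (x_2,w_2),\ (y_1,n)$ | $3(c-1)$ | deficiency and (10) |
| $(x_j,o),\ (x_j,w_j')$ for $j=1,2$ | $2c(1+\gamma-s)$ | (11) |
| $\{o,x_3\}\times\{o,w_1,w_1'\}$ | $2c(1+s)$ | (13) |
| $(y_2,n)$ | $c(1-\gamma)$ | (10) |
| $(o,n),\ (y_3,n)$ | $c(1-\gamma)$ | (12) |

Adding the rows gives $P(g)\le9c-3=c_{m+2}-1$. This proves Step 1.

**Step 2.** Consider the space
$$U_{m+2}\times\mathbb{RP}^2\times\mathbb{RP}^2\times\mathbb{RP}^1\times\mathbb{RP}^1\times\mathbb{RP}^2$$
of tuples $([g],[x_1],[x_2],[w_1],[w_2],[y_1])$, where $w_1,w_2\in\Pi$. Let $\xi,\alpha_1,\alpha_2,\omega_1,\omega_2,\eta$ be the classes of the six tautological line bundles, in this order. By Step 1, the space is covered by the following four open sets.

* The set where $x_1\cdot x_2\ne0$. Here the inner product trivializes the tensor product of two of the bundles, so $\alpha_1+\alpha_2$ restricts to zero.
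* For $j=1,2$, the set where $g(x_j,w_j)$ is not deficient. Here $[g(x_j,w_j)]$ defines a map to $U_m$. By trilinearity it pulls the tautological bundle back to the tensor product of the bundles of $g$, $x_j$ and $w_j$. By $(B_m)$, the class $(\xi+\alpha_j+\omega_j)^3$ restricts to zero.
* The set where $g(y_1,n)$ is not deficient. Here $(\xi+\eta)^3$ restricts to zero, for the same reason.

Therefore
$$(\alpha_1+\alpha_2)(\xi+\alpha_1+\omega_1)^3(\xi+\alpha_2+\omega_2)^3(\xi+\eta)^3=0 .$$
The coefficient of $\omega_1\omega_2\eta^2$ on the left is
$$(\alpha_1+\alpha_2)(\xi^2+\alpha_1^2)(\xi^2+\alpha_2^2)\,\xi .$$
In this expression the coefficient of $\alpha_1^2\alpha_2$ is $\xi^3$. By the Künneth formula, $\xi_{m+2}^3=0$. ∎

**Proposition 8.** *For odd $m\ge3$, $(A_m)$ and $(B_m)$ imply $(A_{m+2})$.*

*Proof.* Put $c=c_m\ge7$. Let $f\in C_{m+2}$ with $\tau(f)=1$. We use Lemma 6 with $g=h=f$ and $Q=N$, which (5) permits.

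**Ordering the arguments.** Let $R_j$ be the sum of $f_\nu^2$ over all $\nu\ne(0,\dots,0)$ with $\nu_j=0$. Permute the arguments so that $R_1$ is the smallest $R_j$. Exchange the last two arguments if necessary, so that $|a|\ge|b|$. These permutations do not change $N(f)$. Then
$$N(f)=P(f)+R_1\le P(f)+R_{m+2}.$$
For any orthonormal basis $x_1,x_2,x_3$ of $\mathbb R^3$, this reads
$$N(f)\le|a|^2+\sum_{y\in\{o,x_1,x_2,x_3\}}\Sigma_y,\qquad \Sigma_y=N_{y,o}+P_{y,o}+\sum_{i=1}^3P_{y,e_i}.\tag{15}$$
Each $\Sigma_y$ is independent of the orthonormal basis $e_1,e_2,e_3$.

**Two deficient slices.** We claim that there are unit vectors $x_1,x_2,w_1,w_2\in\mathbb R^3$ with $x_1\perp x_2$ such that $f(x_1,w_1)$ and $f(x_2,w_2)$ are deficient. If not, the covering argument of Step 2 above, applied on $(\mathbb{RP}^2)^4$, would give
$$(\alpha_1+\alpha_2)(\alpha_1+\omega_1)^3(\alpha_2+\omega_2)^3=0.$$
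But the coefficient of $\omega_1^2\omega_2^2$ is $\alpha_1^2\alpha_2+\alpha_1\alpha_2^2\ne0$. This proves the claim.

**The estimate.** Complete $x_1,x_2$ to an orthonormal basis by $x_3$. Put $s=(a\cdot x_3)^2$ and $\gamma_j=|b_{\perp w_j}|^2$. By (14) and $P\le N$,
$$\Sigma_o+\Sigma_{x_3}\le3c(1+s).$$
For $j=1,2$, compute $\Sigma_{x_j}$ in an orthonormal basis $w_j,w',w''$. Deficiency, (10) and (11) give
$$\begin{aligned}
\Sigma_{x_j}&\le P_{x_j,w_j}+(N_{x_j,o}+N_{x_j,w'})+(N_{x_j,o}+N_{x_j,w''})\\
&\le(c-1)(1-\gamma_j)+c\big(2+\gamma_j-2|a_{\perp x_j}|^2\big)\\
&=3c-1+\gamma_j-2c|a_{\perp x_j}|^2 .
\end{aligned}$$
We have $|a_{\perp x_1}|^2+|a_{\perp x_2}|^2=|a|^2+s$. Also $s\le|a|^2$ and $\gamma_j\le|b|^2\le|a|^2$. So (15) yields
$$\begin{aligned}
N(f)&\le9c-2+|a|^2+\gamma_1+\gamma_2+cs-2c|a|^2\\
&\le9c-2-(c-3)|a|^2\ \le\ c_{m+2}.
\end{aligned}$$
This is $(A_{m+2})$. ∎

**Theorem 9.** *The statement $(A_m)$ holds for every $m\ge1$. Hence $\kappa(2,\dots,2)=k_m$.*

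*Proof.* The statement $(A_1)$ holds because $L$ is self-dual. The set $U_1$ is $\mathbb{RP}^3$ with one point removed. It deformation retracts onto $\mathbb{RP}^2$, so $(B_1)$ holds.

Proposition 7 now gives $(B_3)$, and Proposition 4 gives $(A_3)$. By Propositions 7 and 8, $(A_m)$ and $(B_m)$ hold for all odd $m$.

Finally, let $m$ be odd and let $f\in C_{m+1}$ with $\tau(f)=1$. By (9), with $g=h=f$ and $Q=N$,
$$N(f)=|\beta|^2+N_o+\sum_{i=1}^3N_{e_i}\le3c_m-(c_m-1)|\beta|^2\le c_{m+1}.$$
So $(A_{m+1})$ holds. Equality in $\kappa(2,\dots,2)\le k_m$ follows from (4). ∎

Together with Section 2, this proves Corollary 2 and the qubit case of Theorem 1.

## 6. Higher local dimensions

The ratio $k_m/k_{m-1}$ tends to $3/2$. We show that a party on which a maximizer uses three or more dimensions contributes a factor of at most $11/8$.

**Proposition 10.** *For every $d\ge2$ and every nonempty list of dimensions $\mathbf d'$,*
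$$\kappa(d,\mathbf d')\le\max\Big\{\kappa(2,\mathbf d'),\ \tfrac{11}8\,\kappa(\mathbf d')\Big\}.$$

*Proof.* We use induction on $d$. Let $d\ge3$ and $\kappa=\kappa(d,\mathbf d')$. Let $W$ be a maximizer of trace one, and let $A\succeq0$ be its partial trace over all parties but the first.

Suppose $A\psi=0$ for some $\psi\ne0$. For each pure product state $\rho$ of the other parties, $I-\rho$ is separable, so
$$0\preceq\operatorname{tr}_{2,\dots,m}[W(I\otimes\rho)]\preceq A .$$
All these operators therefore annihilate $\psi$. The states $\rho$ span all operators on the other parties, so $W$ is supported on $\psi^\perp$ in the first party. Thus $\kappa=\kappa(d-1,\mathbf d')$, and the induction hypothesis applies.

Now suppose that $A$ is positive definite and that $\kappa>\frac{11}8\kappa(\mathbf d')$. We derive a contradiction. Put $\mu=3/11$.

**Step 1: a positive semidefinite form.** Write
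$$\widetilde W=(A^{-1/2}\otimes I)\,W\,(A^{-1/2}\otimes I)=\sum_kG_k\otimes B_k,$$
where the $G_k$ are Hermitian and $(B_k)$ is an orthonormal Hermitian basis. On Hermitian $d\times d$ matrices define the quadratic form
$$\phi(X)=(\operatorname{tr}X)^2-\kappa^{-1}\sum_k\operatorname{tr}(G_kXG_kX).$$

For $X\succeq0$, the operator $(X^{1/2}\otimes I)\widetilde W(X^{1/2}\otimes I)$ is block-positive. Its trace is $\operatorname{tr}X$ and its squared norm is $\sum_k\operatorname{tr}(G_kXG_kX)$. Hence $\phi(X)\ge0$ for $X\succeq0$, and $\phi(A)=0$.

If $X$ is a rank-one projection, this operator is $X$ tensored with a trace-one block-positive operator on the other parties. Therefore
$$\phi(\psi\psi^*)\ge\Big(1-\frac{\kappa(\mathbf d')}{\kappa}\Big)|\psi|^4>\mu|\psi|^4\qquad(\psi\ne0).\tag{16}$$

Since $A$ is an interior point of the positive cone, it is a local minimum of $\phi$. A quadratic form with a local minimum is positive semidefinite. So there are Hermitian matrices $S_\ell$ with
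$$\phi(X)=\sum_\ell(\operatorname{tr}S_\ell X)^2,\qquad\operatorname{tr}S_\ell A=0 .$$

**Step 2: an inequality for vectors.** Choose a basis in which $A=\operatorname{diag}(p_1,\dots,p_d)$ with $p_1\ge\dots\ge p_d>0$. Note that $\sum p_i=1$. Define real vectors $u_i$ and numbers $n_{ij}$ by
$$u_i=\big((S_\ell)_{ii}\big)_\ell,\qquad n_{ij}=\sum_\ell|(S_\ell)_{ij}|^2 .$$
Polarize the two expressions for $\phi$, extend them complex-bilinearly, and evaluate at the pair of matrix units $(E_{ij},E_{ji})$. This gives
$$n_{ij}=\delta_{ij}-\kappa^{-1}\sum_k(G_k)_{ii}(G_k)_{jj},$$
so $(n_{ij})\preceq I$. Together with (16) and $\operatorname{tr}S_\ell A=0$, this shows
$$\mu<|u_i|^2=n_{ii}\le1,\qquad\sum_ip_iu_i=0.\tag{17}$$

Let $q\in[0,\infty)^d$ be nonzero. Take $\psi_j=\sqrt{q_j}\,z_j$, where the $z_j$ are independent and uniform on the unit circle. Then
$$\mathbb E\,\phi(\psi\psi^*)=\Big|\sum_iq_iu_i\Big|^2+\sum_{i\ne j}q_iq_jn_{ij}=\sum_{i,j}q_iq_jn_{ij}+\sum_{i\ne j}q_iq_j\,u_i\cdot u_j .$$
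By (16) and $(n_{ij})\preceq I$,
$$\mu\Big(\sum_iq_i\Big)^2<\sum_iq_i^2+\sum_{i\ne j}q_iq_j\,u_i\cdot u_j.\tag{18}$$

**Step 3: $p_1+p_2\ge\frac12$.** Taking $q=p$ in (18) and using (17) gives
$$\mu<\sum_ip_i^2(1-|u_i|^2)<(1-\mu)\sum_ip_i^2 .$$
So $p_1\ge\sum p_i^2>3/8$. If $p_1+p_2<1/2$, then $p_1<1/2$ and $p_2<1/8$. This would give $\sum p_i^2\le p_1^2+p_2<3/8$, which is impossible.

**Step 4: the contradiction.** Put $\hat u_i=u_i/|u_i|$, and
$$v=\hat u_1+\hat u_2,\qquad\theta=1+\hat u_1\cdot\hat u_2\ge0.$$
Then $v\cdot u_i=\theta|u_i|$ for $i=1,2$. By (17) and Step 3,
$$\sum_{j\ge3}p_j\,v\cdot u_j=-\theta\big(p_1|u_1|+p_2|u_2|\big)\le-\theta\sqrt\mu\sum_{j\ge3}p_j .$$
Since $d\ge3$ and all $p_j>0$, some $j\ge3$ satisfies $v\cdot u_j\le-\theta\sqrt\mu$.

Put $\lambda=\mu^{-1/2}$. In (18) take $q_1=1/|u_1|$, $q_2=1/|u_2|$, $q_j=\lambda$, and all other coordinates zero. Then $q_1,q_2\in[1,\lambda]$, and the last sum in (18) equals
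$$2(\theta-1)+2\lambda\,v\cdot u_j\le-2 .$$
Hence
$$J(q_1,q_2):=q_1^2+q_2^2+\lambda^2-2-\mu(q_1+q_2+\lambda)^2>0 .$$
The function $J$ is symmetric, and it is convex because $2\mu<1$. At the corners of $[1,\lambda]^2$,
$$J(\lambda,\lambda)=0,\qquad J(1,\lambda)=\tfrac{68}{33}-4\sqrt\mu<0,\qquad J(1,1)=\tfrac{11}3-(1+2\sqrt\mu)^2<0 .$$
The two strict inequalities hold because $\sqrt\mu=\sqrt{297}/33>17/33>1/2$. So $J\le0$ on the whole square, a contradiction. ∎

### Proof of Theorem 1

Recall that $r^{-2}=\kappa$ and that $\kappa\ge k_m$ by (4). We first note that
$$\tfrac{11}8\,k_{m-1}\le k_m\qquad(m\ge4).\tag{19}$$
This says $1+c_m\ge\frac{11}4(1+c_{m-1})$. It is an equality for $m=4$. For $m\ge5$ it follows from $c_m\ge3c_{m-1}-2$ and $c_{m-1}\ge15$.

**Part (a).** The case $m=2$ is [2], and the case $m=3$ is Proposition 4. Let $m\ge4$. Use Proposition 10 to replace $d_m,d_{m-1},\dots,d_2$ by $2$, in this order.

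At each step, the other $m-1$ parties include two whose dimensions have product at most $6$. By induction their value of $\kappa$ is $k_{m-1}$. Theorem 9 and (19) now give
$$\kappa(\mathbf d)\le\max\{k_m,\tfrac{11}8k_{m-1}\}=k_m .$$

**The general bound.** Let $K_m$ be the supremum of $\kappa$ over all $m$-party systems. Then $K_2=1$ by [2]. Applying Proposition 10 to each party in turn, and then Theorem 9, gives
$$K_m\le\max\{k_m,\tfrac{11}8K_{m-1}\}.$$
So $K_3\le11/8$. By (19) and induction, $K_m\le\max\{k_m,(11/8)^{m-2}\}$ for all $m\ge2$.

**Part (b).** We have $(11/8)^7<9.3<4922/512=k_9$. By (19), $(11/8)^{m-2}\le k_m$ for all $m\ge9$. Hence $\kappa(\mathbf d)=k_m$ for all $m\ge9$ and all $\mathbf d$. ∎
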